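\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mend}{\mathcal{E}nd}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Dimensions and motivic measures of the moduli spaces of 1-dimensional sheaves on fourfolds and in higher dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
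\maketitle

\noindent\textbf{Abstract.} Let $M_X(d,\chi)$ be the moduli space of stable 1-dimensional sheaves of degree $d$ and Euler characteristic $\chi$ on a smooth projective $n$-fold $X$. For $n=4$ and large $d$, we compute its motivic measure and its Betti numbers above dimension $d^2-2d+12$, in terms of the planes contained in $X$. On $\p^4$ the planar sheaves form the only largest component, and the other sheaves have codimension at least $2d-5$, which is sharp. For every $n\geq4$ we prove $\dim M_X(d,\chi)\leq (n-1)(d^2/3+2d)$. We also construct families of dimension at least $(n-2)d^2/4$ on $\p^n$, and show that planar sheaves no longer dominate when $n\geq6$.

\section{Introduction.}

Moduli spaces of 1-dimensional sheaves on the plane are now well understood. Le Potier \cite{lp} showed that $M_{\p^2}(d,\chi)$ is irreducible of dimension $d^2+1$ for $d\geq3$. By estimating the dimension of the locus of sheaves on non-reduced curves, Yuan \cite{y1} expressed the leading part of its motivic measure through a Hilbert scheme of points. The Betti numbers do not depend on $\chi$ coprime to $d$, by Bousseau \cite{bou} and Maulik--Shen \cite{ms}. Finer stabilization results are in \cite{y2}, \cite{pssz} and \cite{gw}.

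The curve counting theories that motivate this work take place on threefolds and fourfolds. There the moduli spaces are obstructed and reducible. Their components on $\p^3$ were described for $(d,\chi)=(3,1)$ in \cite{ft} and for $(4,1)$ in \cite{ccm}. In arbitrary degree, Eisenbud and Harris \cite{eh} proved that plane curves form the largest component of the Chow variety of $\p^n$ once $d$ is large. This does not settle the question for sheaves, because a single non-reduced cycle can carry a very large family of them. We extend Yuan's theorem to fourfolds, bound the dimension for every $n$, and show that the analogue of the Eisenbud--Harris theorem for sheaves is false for $n\geq 6$.

Let $X$ be a smooth $n$-dimensional closed subvariety of a complex projective space. Let $M_X(d,\chi)$ be the moduli scheme of stable sheaves on $X$ with Hilbert polynomial $dm+\chi$, and let $\Phi(X)$ be the variety of planes contained in $X$. A sheaf \emph{lies on} a plane if it is annihilated by the ideal of that plane, and it is then called \emph{planar}. As in \cite{y1}, $\mu_A$ is a motivic measure with values in a ring $A$, $\mathbb{L}=\mu_A(\mathbb{A}^1)$, and $A_m$ is the subgroup generated by the measures of spaces of dimension $\leq m$.

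\begin{thm}[Theorem \ref{main}]\label{i1}
Let $n=3$ or $4$, $d\geq13$ and $d>\deg X$. The sheaves in $M_X(d,\chi)$ that do not lie on a plane contained in $X$ form a subset of dimension at most $d^2-2d+4n-4$. Equality holds if $X=\p^n$ and $d\nmid\chi$.
\end{thm}

\begin{thm}[Theorem \ref{upper}]
For all $n\geq4$, $d>0$ and $\chi$,
\[\dim M_X(d,\chi)\leq \frac{n-1}{3}\,d^2+2(n-1)d.\]
\end{thm}

\begin{thm}[Theorem \ref{lower}]
Let $n\geq4$, $q\geq1$, $d=(2n-1)q+1$ and $\chi=d-q$. Then
\[\dim M_{\p^n}(d,\chi)\geq\frac{n-2}{4}\,(d^2+3q^2-2q-1).\]
For $n\geq6$ and $q\geq3$ this exceeds the dimension $d^2+3n-5$ of the planar locus.
\end{thm}

Theorem \ref{i1} has the following consequence.

\begin{coro}[Corollary \ref{motive}]
Under the assumptions of Theorem \ref{i1},
\[\mu_A(M_X(d,\chi))\equiv\mu_A(\Phi(X))\cdot\mu_A(M_{\p^2}(d,\chi))\quad\mathrm{mod}\ A_{d^2-2d+4n-4}.\]
If $\chi$ is coprime to $d$ and $i>2(d^2-2d+4n-4)$, then $b_i(M_X(d,\chi))$ equals $b_i(\Phi(X)\times M_{\p^2}(d,\chi))$ and is independent of such $\chi$.
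\end{coro}

We do not decide whether planar sheaves dominate on $\p^5$. For $n\geq5$ we also do not determine the exact coefficient of $d^2$.

The idea of the proof is as follows. A sheaf on $\p^n$ is a vector bundle $E$ on $\p^1$ with $n-1$ commuting Higgs fields. Keeping one general field $x$ gives a plane sheaf, usually unstable, whose moduli can be counted exactly as for the Hitchin fibration. The other fields are sections of the centralizer of $x$. We bound their contribution by the Euler characteristic of a sheaf invariant under all the fields. That Euler characteristic is controlled by the semistability of $\mend(E)$ and by an inequality of the type of Green's hyperplane restriction theorem.

Section 2 contains the estimates for plane sheaves, for families of curves, and for reduced curves that are almost planar. Section 3 is the core of the paper and bounds the dimension of the sheaves with a given support cycle. The main theorems are proved in Section 4.

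\medskip
\noindent\emph{Notations.} (1) We work over $\bc$, and $g_d=(d-1)(d-2)/2$.

(2) The support cycle of a pure 1-dimensional sheaf is written $Z=\sum_im_iC_i$, with distinct integral curves $C_i$ of degrees $e_i$. We put $d_i=e_im_i$, so $d=\sum d_i$. The set of sheaves in $M_{\p^n}(d,\chi)$ with cycle $Z$ is $M_Z$.

(3) Let $\lambda$ be a partition with $c_j$ parts equal to $j$, and let $\lambda'$ be its transpose. We put
\[a(\lambda)=\sum_j(\lambda'_j)^2=\sum_{i,j}\min(i,j)c_ic_j,\qquad r(\lambda)=a(\lambda)-\sum_jc_j^2.\]
The centralizer of a nilpotent matrix of Jordan type $\lambda$ has dimension $a(\lambda)$. Its Jacobson radical, which is the kernel of the trace form, has dimension $r(\lambda)$.

\section{Stacks of Higgs pairs and first dimension estimates.}

Choose coordinates $[s:t:x_1:\cdots:x_{n-1}]$ on $\p^n$. The complement of $\{s=t=0\}$ is the total space of $\mo_{\p^1}(1)^{\oplus(n-1)}$. By pushforward, pure 1-dimensional sheaves $F$ of degree $d$ with support disjoint from $\{s=t=0\}$ correspond to rank $d$ bundles $E$ on $\p^1$ with commuting maps $x_i:E\to E(1)$. We have $\chi(E)=\chi(F)$, and subsheaves of $F$ correspond to subsheaves of $E$ invariant under all $x_i$. The cycle of $F$ determines the characteristic polynomial of any linear combination of the $x_i$.

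Fix a characteristic polynomial and an integer $a$. Let $\mP_a$ be the stack of pairs $(E,x)$ of rank $d$, with $x:E\to E(1)$ having that characteristic polynomial and $\rk(\ad x)\leq d^2-a$. No stability is imposed. The next estimate is essentially the one of Chaudouard--Laumon \cite{cl}; see also \cite{ms} and \cite{y2}. We include the proof.

\begin{lemma}\label{higgs}
$\dim\mP_a\leq(d^2-3a)/2$. In particular the stack of pure sheaves on $\p^2$ with a given cycle of degree $d$ has dimension at most $g_d-1$.
\end{lemma}
\begin{proof}
Fix $E$. It is enough to show that the closed subset of $H^0(\mend(E)(1))$ defined by our conditions has dimension at most $\dim\Aut E+(d^2-3a)/2$. Its cone at infinity has the same dimension and consists of nilpotent fields with $\rk(\ad x)\leq d^2-a$. So we may consider nilpotent fields of a fixed generic Jordan type $\lambda$, with $a(\lambda)\geq a$.

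The kernels of the powers of $x$ form a flag of subbundles with graded ranks $\lambda'_j$. Let $\mathfrak{p}\subset\mend(E)$ be the bundle of endomorphisms preserving the flag, and let $\mathfrak{n}$ be its nilradical. Deformations of the flagged bundle together with $x\in H^0(\mathfrak{n}(1))$ are governed by the complex $\ad x:\mathfrak{p}\to\mathfrak{n}(1)$. Its kernel has rank at most $a(\lambda)=\rk\mathfrak{p}-\rk\mathfrak{n}$. Hence its cokernel is torsion and $\bh^2=0$. The stack of these flagged pairs is therefore smooth at our point, of dimension
\[\chi(\mathfrak{n}(1))-\chi(\mathfrak{p})=\rk\mathfrak{n}-\chi(\mathfrak{p}/\mathfrak{n})=\frac{d^2-a(\lambda)}2-a(\lambda).\]
This gives the first assertion. For the second take $a=d$, which is no condition on $x$.
\end{proof}

\begin{lemma}\label{curves}
Let $\delta$ be the dimension of the family of integral curves of degree $e$ in $\p^n$.

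(1) $\delta\leq e^2/2+(2n-5/2)e$.

(2) For $n=4$, lines form a family of dimension $6$, and plane curves of degree $e\geq2$ form one of dimension $e(e+3)/2+6$. Non-planar curves form one of dimension at most $\max\{5e+1,\ e^2/4+3e+2\}$.

(3) In a $PGL_5$-invariant family of curves in $\p^4$, those meeting a given curve have codimension at least $2$.
\end{lemma}
\begin{proof}
Fix the geometric genus $p$ and project birationally to a plane. The image moves in a family of dimension at most $3e+p-1$ by \cite{zar}. The curve is recovered from its image and $n-2$ sections of $\mo(1)$ on the normalization. So the dimension is at most $3e+p-1+(n-2)h^0(\mo(1))$.

For (1), use $p\leq g_e$ and $h^0\leq 2e$. For (2), either $h^0=e+1-p$, or $h^0\leq e/2+1$ by Clifford's theorem. A non-planar curve also has $p\leq(e-2)^2/4$ by Castelnuovo's bound. For (3), the universal curve maps equivariantly onto $\p^4$, so all its fibres have the same dimension.
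\end{proof}

\begin{lemma}\label{near}
Let $d\geq6$. Consider the sheaves in $M_{\p^4}(d,\chi)$ with reduced cycle $Z_1+Z_2$, where $Z_1$ is contained in a plane $P$, and $Z_2$ has degree $l\in\{1,2\}$ and no component in $P$. They form a subset of dimension at most $(d-1)^2+11$.
\end{lemma}
\begin{proof}
Such a sheaf is an extension $0\to F_1\to F\to F_2\to0$, with $F_i$ a pure $\mo_{Z_i}$-module of rank one. A stable sheaf has connected support, so $Z_2$ meets $Z_1$. Let $\kappa$ be the largest multiplicity of $Z_1$ at a point of $Z_2$.

Choose a hyperplane $H\supset P$ containing no component of $Z_2$. By adjunction, $\Ext^1(F_2,F_1)=\Ext^1_H(F_2|_H,F_1)$, and $F_2|_H$ has length $l$. Let $z$ be a general linear form vanishing at a point $p$. Then $\Ext^1_H(\mo_p,F_1)$ is the socle of $(F_1/zF_1)_p$, a module of length $\mathrm{mult}_pZ_1$. Hence $\dim\Ext^1(F_2,F_1)\leq l\kappa$.

For a fixed cycle, Lemma \ref{higgs} shows that $F_1$ moves in a stack of dimension at most $g_{d-l}-1$, and $F_2$ in one of dimension at most $-1$. The latter is also clear for two skew lines. So $\dim M_{Z_1+Z_2}\leq g_{d-l}+l\kappa-1$.

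The plane $P$ has $6$ parameters. Then $Z_2$ has at most $5$ parameters if $l=1$, and at most $12$ if $l=2$. Finally $Z_1$ has $(d-l)(d-l+3)/2-\binom{\kappa+1}2$ parameters. The total is at most
\[(d-1)^2+11+\kappa-\binom{\kappa+1}2\qquad\text{or}\qquad(d-2)^2+18+2\kappa-\binom{\kappa+1}2.\]
Both numbers are at most $(d-1)^2+11$.
\end{proof}

\section{Sheaves on a fixed non-reduced cycle.}

We begin with two lemmas. The first is the usual consequence of the Hitchin--Kobayashi correspondence for tensor products.

\begin{lemma}\label{tensor}
Let $(E,x_1,\dots,x_{n-1})$ correspond to a stable sheaf. If a subsheaf $\mg\subset\mend(E)$ satisfies $[x_i,\mg]\subset\mg(1)$ for all $i$, then $\deg\mg\leq0$.
\end{lemma}
\begin{proof}
We use \cite[Theorem 3.1]{ag} for the quiver with one vertex and $n-1$ twisted loops. It says that a bundle with fields $x_i:E\to E(1)$ is polystable if and only if it has a Hermitian metric whose curvature $\Theta$ makes $\sqrt{-1}\Lambda\Theta+\sum_i[x_i,x_i^*]$ a constant scalar. Take such a metric on $E$. For the induced metric on $\mend(E)$, the curvature is $\ad\Theta$ and $(\ad x_i)^*=\ad(x_i^*)$. Hence $(\mend(E),\ad x_1,\dots,\ad x_{n-1})$ solves the same equation with scalar $0$. It is therefore polystable of degree $0$.
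\end{proof}

The second is a linear form of Green's hyperplane restriction inequality \cite{green}.

\begin{lemma}\label{green}
Let $U$ and $B$ be finite dimensional vector spaces, and let $W\subset S^iU\otimes B$ be a subspace. For a general subspace $U'\subset U$ of given dimension,
\[\dim\big(W\cap(S^iU'\otimes B)\big)\leq\frac{\dim S^iU'}{\dim S^iU}\,\dim W.\]
\end{lemma}
\begin{proof}
Let $f(W)$ be the left side for general $U'$. Then
\[f(W+W')+f(W\cap W')\geq f(W)+f(W').\]
Let $c$ be the maximum of $f(W)/\dim W$ over $W\neq0$. By this inequality, the subspaces with $f(W)=c\dim W$ are closed under sums. The largest one is invariant under $GL(U)\times GL(B)$, so by irreducibility it is the whole space. Hence $c=\dim S^iU'/\dim S^iU$.
\end{proof}

For $m\geq1$ define
\[\varepsilon_n(m)=\max_{|\lambda|=m}\Big\{(n-1)\,r(\lambda)-\tfrac32\big(a(\lambda)-m\big)\Big\}.\]
Note that $\varepsilon_n(1)=0$.

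\begin{thm}\label{fibre}
Let $n\geq3$, and let $Z=\sum m_iC_i$ be a cycle of degree $d$ in $\p^n$. Then
\[\dim M_Z\leq g_d+\sum_ie_i\,\varepsilon_n(m_i).\]
If the only multiple component of $Z$ is a double line, then $\dim M_Z\leq g_d+n-2$.
\end{thm}
\begin{proof}
Let $Y$ be an irreducible locally closed subset of $M_Z$, with its reduced structure. It carries a universal family \'etale locally. Put $k=n-2$.

\medskip
\emph{Step 1. Choice of coordinates.}
Choose $\{s=t=0\}$ disjoint from $Z$. To $(F,u,b)\in Y\times\bc^{n-1}\times\p^1$ attach the dimension of the centralizer of $\sum u_ix_i$ in $\mathrm{End}(E_b)$. This function is upper semicontinuous; let $a$ be its minimum. Fix a general $u$, put $x=\sum u_ix_i$, and complete $x$ to a basis $x,y_1,\dots,y_k$ of the span of the coordinates $x_i$. On a dense open subset $\Omega\subset Y\times\p^1$, the centralizer of $x$ has dimension $a$, the curve $Z$ has exactly $\sum e_i$ points over $b$, and $x$ separates these points.

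Let $(F,b)\in\Omega$. Then $E_b=\bigoplus_pV_p$, where $p$ runs over the points of $Z$ over $b$ and the $V_p$ are the generalized eigenspaces of $x$. We have $\dim V_p=m_i$ for $p\in C_i$. If $\lambda_p$ is the Jordan type of $x$ on $V_p$, then $a=\sum_pa(\lambda_p)$.

The semisimple part of $y_j$ acts on $V_p$ by the scalar $y_j(p)$. It therefore equals $Q_j(x)$ for a polynomial $Q_j$ depending only on $Z$ and $b$. We claim that
\begin{equation}\label{trace}
\tr\big((y_j-Q_j(x))\varphi\big)=0\quad\text{for all }\varphi\in\mathrm{End}(E_b)\text{ commuting with }x.
\end{equation}
The matrices $x_\tau=x+\tau(y_j-Q_j(x))$ all have the same characteristic polynomial. So all but finitely many of them lie in one conjugacy class, whose closure contains $x$. For small $\tau$, the centralizer of $x_\tau$ equals that of $x+\tau y_j$, which has dimension at least $a$. Hence this class has dimension at most that of the class of $x$, and the two classes coincide. Differentiating at $\tau=0$ shows that $y_j-Q_j(x)$ is in the image of $\ad x$. This proves (\ref{trace}).

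From now on $F$ is a smooth point of $Y$ such that $(F,b)\in\Omega$ for general $b$. Let $\me\subset\mend(E)$ be the kernel of $\ad x$, and let $\mr\subset\me$ be the kernel of the trace form on $\me$. They are bundles of ranks $a$ and $r=\sum_pr(\lambda_p)$, computed at a general $b$. The operators $\ad y_j$ are nilpotent on $\me$. By (\ref{trace}) they map $\me$ into $\mr(1)$. Put
\[\mk=\{(\eta_1,\dots,\eta_k)\in\mr(1)^{\oplus k}\ :\ [y_i,\eta_j]=[y_j,\eta_i]\text{ for all }i,j\},\]
and define $\partial:\me\to\mk$ by $\partial\psi=([y_j,\psi])_j$.

Let $T\subset\Ext^1(F,F)$ be the tangent space of $Y$ at $F$. Forgetting the $y_j$ gives a map $\rho$ from $T$ to the space of first order deformations of $(E,x)$. That space contains $H^1(\me)$ as the subspace of locally trivial deformations. Let $T_0=\rho^{-1}(H^1(\me))$.

\medskip
\emph{Step 2. The codimension of $T_0$.} We show that
\begin{equation}\label{codim}
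\dim T-\dim T_0\leq\frac{d^2-3a}2+\chi(\me).
\end{equation}
Fix $b$ with $(F,b)\in\Omega$. Represent a basis of $H^1(\me)$ by sections $\psi_1,\dots,\psi_h$ of $\me$ on a punctured neighbourhood of $b$. The kernel of $\ad x$ is a subbundle over $\Omega$, so the $\psi_i$ extend to the universal family over $R=\widehat{\mo}_{Y,F}$. Reglue the universal pair $(E,x)$ at $b$ by the automorphism $1+\sum\tau_i\psi_i$. This gives a formal family in $\mP_a$ over the smooth base $R[[\tau_1,\dots,\tau_h]]$. Its Kodaira--Spencer map has image $\rho(T)+H^1(\me)$.

Restrict the family to a smooth formal subscheme whose tangent space maps isomorphically onto this image. That subscheme embeds in the miniversal deformation space of $\mP_a$ at $(E,x)$, which has dimension at most $\dim\mP_a+h^0(\me)$. By Lemma \ref{higgs},
\[\dim\big(\rho(T)+H^1(\me)\big)\leq\frac{d^2-3a}2+h^0(\me).\]
Subtracting $h^1(\me)$ gives (\ref{codim}).

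\medskip
\emph{Step 3. The dimension of $T_0$.}
Take a vector in $T_0$, and trivialize the deformation of $(E,x)$ locally on $\p^1$. The field $y_j$ deforms to $y_j+\epsilon\eta_j$, with $\eta_j$ a local section of $\me(1)$. Commutativity gives $[y_i,\eta_j]=[y_j,\eta_i]$. For fixed general $b$, equation (\ref{trace}) holds identically on $Y$ near $F$, where the centralizers form a vector bundle. Differentiating it shows that $\eta_j$ lies in $\mr(1)$. Two local trivializations differ by a section $\psi$ of $\me$, which changes $\eta$ by $\partial\psi$. So every vector of $T_0$ comes from $\bh^1(\me\xrightarrow{\partial}\mk)$.

Write $\mk/\partial\me$ as a sum of a torsion sheaf and line bundles. Let $\ms\subset\mk$ be the preimage of the torsion together with the summands of nonnegative degree. Then $H^0(\mk/\ms)=0$, so $\bh^1(\me\to\mk)=\bh^1(\me\to\ms)$. Moreover $\bh^2(\me\to\ms)=H^1(\ms/\partial\me)=0$ and $\bh^0(\me\to\ms)=\mathrm{End}(F)=\bc$. Hence $\dim T_0\leq1+\chi(\ms)-\chi(\me)$. With (\ref{codim}) we get
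\begin{equation}\label{chi}
\dim Y\leq\frac{d^2-3a}2+1+\chi(\ms).
\end{equation}

\medskip
\emph{Step 4. The estimate $\chi(\ms)\leq(n-1)r$.}
The construction of $\ms$ is compatible with linear changes of $y_1,\dots,y_k$, so we may take this basis general. Let $\mr_j\subset\mr$ be the common kernel of $\ad y_1,\dots,\ad y_j$. If $\eta\in\mk$ has $\eta_1=\dots=\eta_j=0$, then $\eta_{j+1}\in\mr_j(1)$. Let $\ms_1\subset\mr(1)$ be the image of $\ms$ under the first coordinate. Filtering $\ms$ by the vanishing of the first coordinates gives
\begin{equation}\label{filt}
\chi(\ms)\leq\chi(\ms_1)+\sum_{j=1}^{k-1}h^0(\mr_j(1)).
\end{equation}

The sheaf $\ms_1$ contains $[y_1,\me]$, and $[y_j,\eta_1]=[y_1,\eta_j]$ for $\eta\in\ms$. So $\ms_1$ is invariant under every $\ad y_j$, and it is killed by $\ad x$. Lemma \ref{tensor} gives $\deg\ms_1(-1)\leq0$, and therefore
\begin{equation}\label{first}
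\chi(\ms_1)\leq2r.
\end{equation}

For the other terms, let $\mr^{\leq i}\subset\mr$ be the subbundle killed by all products of $i+1$ of the operators $\ad y_j$. This is a finite exhaustive filtration. Let $\mg_i$ be its graded pieces, for $i\geq0$, and let $U$ be the dual of the span of the coordinates $y_j$. The products of $i$ operators define an injection
\[\mg_i\hookrightarrow S^iU\otimes\mg_0(i).\]
A section of $\mg_0$ is an endomorphism of $F$ of trace zero, so $H^0(\mg_0)=0$. Hence every line bundle in $\mg_i(1)$ has degree at most $i$. Any subsheaf of $\mg_i(1)$ thus has $h^0$ at most $i+1$ times its rank.

Give $\mr_j$ the induced filtration. Its $i$-th graded piece is contained in $\mg_i\cap(S^iU_j\otimes\mg_0(i))$, where $U_j\subset U$ is the annihilator of $y_1,\dots,y_j$. By Lemma \ref{green}, applied at a general point of $\p^1$, this piece has rank at most $\binom{k-j+i-1}{i}\rk\mg_i\big/\binom{k+i-1}{i}$. Since
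\[\sum_{j=1}^{k-1}\binom{k-j+i-1}{i}=\binom{k+i-1}{i+1}=\frac{k-1}{i+1}\binom{k+i-1}{i},\]
we obtain
\[\sum_{j=1}^{k-1}h^0(\mr_j(1))\leq(k-1)\sum_i\rk\mg_i=(k-1)r.\]
With (\ref{filt}) and (\ref{first}), this gives $\chi(\ms)\leq(k+1)r=(n-1)r$.

\medskip
Now (\ref{chi}) becomes
\[\dim Y\leq g_d+\sum_p\Big((n-1)r(\lambda_p)-\tfrac32\big(a(\lambda_p)-|\lambda_p|\big)\Big).\]
There are $e_i$ points $p$ on $C_i$, so the first assertion follows.

In the case of the second assertion we have $r\leq1$. The nilpotent operators $\ad y_j$ then vanish on $\mr$, so $\mr=\mg_0$ and $h^0(\mr(1))\leq1$. Hence $\chi(\ms)\leq k$, and we conclude from (\ref{chi}) and $a\geq d$.
\end{proof}

\begin{lemma}\label{part}
For $n\geq3$ we have $\varepsilon_n(m)\leq\frac{2n-5}6m^2+\frac32(m-1)$. Moreover $\varepsilon_4(m)\leq\frac38m^2+\frac32m$.
\end{lemma}
\begin{proof}
Write $a=a(\lambda)$, $r=r(\lambda)$ and $m=\sum jc_j$. In the quadratic forms below, the coefficient of $c_ic_j$ for $i<j$ is $2i(j-3)$, respectively $2i(j-4)$. Dropping nonnegative terms, we get
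\begin{align*}
m^2-3a+3\textstyle\sum c_j^2&\geq(c_1-c_2)^2,\\
m^2-4a+8\textstyle\sum c_j^2&\geq2(c_1-c_2)^2+2(c_2-c_3)^2+(c_1-c_3)^2.
\end{align*}
So $r\leq m^2/3$ and $a-2\sum c_j^2\leq m^2/4$. The quantity to be maximized is
\[(n-\tfrac52)r+\tfrac32\big(m-\textstyle\sum c_j^2\big).\]
For $n=4$ it equals $\frac32(a-2\sum c_j^2)+\frac32m$. Both bounds follow.
\end{proof}

\section{The main theorems.}

We first treat $\p^4$, and then pass to other varieties by projection.

\begin{prop}\label{p4}
For $d\geq13$, the non-planar sheaves in $M_{\p^4}(d,\chi)$ form a subset of dimension at most $(d-1)^2+11$.
\end{prop}
\begin{proof}
Fix the numbers $e_i,m_i$, and fix which $C_i$ are planar. Let $\delta_i$ be the dimension of the corresponding family of curves $C_i$. The support of a stable sheaf is connected, so its components can be ordered so that each meets an earlier one. Put
\[\nu_i=\delta_i+e_i\varepsilon_4(m_i)-\binom{d_i}2-2,\qquad\Delta=\sum_i\nu_i-\sum_{i<j}d_id_j.\]
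By Lemma \ref{curves}(3) and Theorem \ref{fibre}, our sheaves form a set of dimension at most
\[g_d+\sum_i\Big(\nu_i+\binom{d_i}2\Big)+2=(d-1)^2+2+\Delta.\]
So we are done whenever $\Delta<10$. Lemmas \ref{curves}(2) and \ref{part} give the following bounds.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
m_iC_i&\text{upper bound for }\nu_i\\\hline
\text{line},\ m_i=1&4\\
\text{plane curve},\ e_i\geq2,\ m_i=1&2d_i+4\\
\text{non-planar curve},\ m_i=1&\max\{(11d_i-d_i^2)/2-1,\ 7d_i/2-d_i^2/4\}\\
\text{line},\ m_i\geq2&4+2d_i-d_i^2/8\\
e_i\geq2,\ m_i\geq2&5+11d_i/4-3d_i^2/16
\end{array}\]
The last row uses $\delta_i\leq\binom{e_i}2+2e_i+7$ and $2\leq e_i\leq d_i/2$. The bounds in the last three rows are always less than $16$, and they are less than $10$ for $d_i\geq13$.

Define $\nu(1)=4$, $\nu(2)=8$, and $\nu(l)=2l+5$ for $l\geq3$. The table shows $\nu_i\leq\nu(d_i)$. One also checks directly that
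\begin{equation}\label{merge}
\nu(l)+\nu(l')-ll'\leq\nu(l+l').
\end{equation}

\emph{Case 1. Every $d_i$ is at most $d-3$.} The components can be divided into two groups of degrees $l$ and $d-l$, with $3\leq l\leq d-3$. Applying (\ref{merge}) within each group gives
\[\Delta\leq2d+10-3(d-3)=19-d<10.\]

In the remaining cases we may assume $d_1=d-l$ with $l\leq2$.

\emph{Case 2. The component $m_1C_1$ is not a reduced plane curve.} If $l=0$, then $\Delta=\nu_1<10$. Otherwise $\Delta<16+\nu(l)-l(d-l)\leq8$.

\emph{Case 3. The cycle is a reduced plane curve $C_1$ plus a double line.} By the last assertion of Theorem \ref{fibre} we may replace $\varepsilon_4(2)$ by $2$. Then $\nu_1=2d$, $\nu_2=5$ and $\Delta=9$.

\emph{Case 4. The cycle is reduced and $C_1$ spans a plane $P$.} A pure sheaf with reduced cycle $Z$ is an $\mo_Z$-module. So it is planar if $Z\subset P$. Otherwise Lemma \ref{near} applies.
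\end{proof}

\begin{lemma}\label{proj}
Let $n\geq3$, and let $Y\subset M_X(d,\chi)$ be irreducible and locally closed. For a general linear projection $\pi:X\to\p^n$, the map $F\mapsto\pi_*F$ is a quasi-finite morphism from a dense open subset of $Y$ to $M_{\p^n}(d,\chi)$. On this subset it preserves the multiplicities $m_i$ and takes non-planar sheaves to non-planar sheaves.
\end{lemma}
\begin{proof}
Fix $F\in Y$ and a general point $p_i$ on each $C_i$. A general centre of projection misses $X$, the tangent spaces of $X$ at the $p_i$, and the cones over $Z$ with vertices $p_i$. Then $\pi$ is finite, is \'etale at the generic points of $Z$, and maps the $C_i$ birationally onto distinct curves. A sheaf is non-planar exactly when the linear forms annihilating it have codimension at least $4$. This persists in a general $(n+1)$-dimensional space of linear forms. All these conditions are constructible in $(F,\pi)$. So for general $\pi$ they hold on a dense open subset of $Y$.

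For $F$ in this subset, $\pi$ identifies the completed local rings of $X$ and $\p^n$ at the generic points of $C_i$ and $\pi(C_i)$. A saturated subsheaf of a pure sheaf is determined by its generic stalks. So the saturated subsheaves of $\pi_*F$ are the direct images of those of $F$, and $\pi_*F$ is stable. Given $\pi_*F$, there are finitely many choices for the curves $C_i$. Each choice determines the $\mo_X$-module structure at the generic points, and hence everywhere by purity.
\end{proof}

\begin{thm}\label{main}
Let $n=3$ or $4$, $d\geq13$ and $d>\deg X$. The sheaves in $M_X(d,\chi)$ that do not lie on a plane contained in $X$ form a subset of dimension at most $d^2-2d+4n-4$. Equality holds if $X=\p^n$ and $d\nmid\chi$.
\end{thm}
\begin{proof}
For $\p^4$ the bound is Proposition \ref{p4}. A non-planar sheaf on a hyperplane of $\p^4$ determines that hyperplane. So the bound for $\p^3$ follows by subtracting $4$. Lemma \ref{proj} now gives the bound for the non-planar sheaves on $X$.

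Suppose $F$ lies on a plane $P\not\subset X$. The degrees of the components of $X\cap P$ add up to at most $\deg X<d$, by \cite[Example 12.3.1]{ful}. So the cycle of $F$ is non-reduced. Non-reduced plane curves of degree $d$ form a family of dimension $(d-2)(d+1)/2+2$. By Lemma \ref{higgs}, the planar stable sheaves on $\p^n$ with non-reduced cycle have dimension at most
\[3(n-2)+\frac{(d-2)(d+1)}2+2+g_d=d^2-2d+3n-4.\]
Lemma \ref{proj} again gives the required bound on $X$.

For the equality, take a smooth plane curve $C\subset\p^n$ of degree $d-1$, and a line $L$ that meets $C$ and is not in its plane. Let $F$ be a line bundle on $C\cup L$ with $\chi(F)=\chi$ and $\chi(F|_L)=\lceil\chi/d\rceil$. Its proper nonzero saturated subsheaves are the kernels of the restrictions to $C$ and to $L$. Since $\chi(F|_L)-1<\chi/d<\chi(F|_L)$, the sheaf $F$ is stable. The plane, the pair $(C,F|_C)$ and the line contribute $3(n-2)$, $(d-1)^2+1$ and $n$ parameters. Their sum is $d^2-2d+4n-4$.
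\end{proof}

\begin{coro}\label{motive}
Under the assumptions of Theorem \ref{main}, put $D=d^2-2d+4n-4$. Then
\[\mu_A(M_X(d,\chi))\equiv\mu_A(\Phi(X))\cdot\mu_A(M_{\p^2}(d,\chi))\quad\mathrm{mod}\ A_D.\]
If $\chi$ is coprime to $d$ and $i>2D$, then $b_i(M_X(d,\chi))=b_i(\Phi(X)\times M_{\p^2}(d,\chi))$, and this number is independent of such $\chi$.
\end{coro}
\begin{proof}
Let $\Pi\to\Phi(X)$ be the relative moduli space of stable sheaves on the universal plane. It is Zariski locally trivial with fibre $M_{\p^2}(d,\chi)$. A stable sheaf of degree $d\geq2$ lies on at most one plane. So $\Pi\to M_X(d,\chi)$ is injective, and by Theorem \ref{main} the complement of its image has dimension at most $D$. This gives the congruence.

In the coprime case both spaces are projective. The cohomology sequence with compact supports gives $H^i(M_X(d,\chi))\cong H^i(\Pi)$ for $i>2D$. The family $\Pi$ is pulled back from a smooth projective family over a Grassmannian, so the Leray--Hirsch theorem applies to it with rational coefficients. Finally, the Betti numbers of $M_{\p^2}(d,\chi)$ are the same for all $\chi$ coprime to $d$, by \cite{bou} and \cite{ms}.
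\end{proof}

Let $\rho_d=d-1$ if $d$ is a prime or twice a prime, and $\rho_d=7$ otherwise. Let $\chi_0\equiv\pm\chi$ mod $d$ with $-3d/2\leq\chi_0\leq-d$, and put $\bar d=d(d-3)/2-\chi_0$. Theorem 1.1 of \cite{y1} states that $\mu_A(M_{\p^2}(d,\chi))$ is congruent to $\mathbb{L}^{3d+1+2\chi_0}\mu_A(\mathrm{Hilb}^{\bar d}(\p^2))$ modulo $A_{d^2+1-\rho_d}$. Since $\rho_d\leq2d-5$ for $d\geq13$, Corollary \ref{motive} gives its analogue on $\p^4$.

\begin{coro}
For $d\geq13$, the space $M_{\p^4}(d,\chi)$ has dimension $d^2+7$, and
\[\mu_A(M_{\p^4}(d,\chi))\equiv\mathbb{L}^{3d+1+2\chi_0}\cdot\mu_A\big(\mathrm{Gr}(3,5)\times\mathrm{Hilb}^{\bar d}(\p^2)\big)\quad\mathrm{mod}\ A_{d^2+7-\rho_d}.\]
\end{coro}

We now turn to arbitrary dimension.

\begin{thm}\label{upper}
For all $n\geq4$, $d>0$ and $\chi$, we have $\dim M_X(d,\chi)\leq\frac{n-1}3d^2+2(n-1)d$.
\end{thm}
\begin{proof}
By Lemma \ref{proj} we may assume $X=\p^n$. Put $c=(2n-5)/6$. Since $c\geq1/2$, we have $e^2/2+cem^2\leq ce^2m^2+e/2$ for all positive integers $e,m$. Let $\delta_i$ be the dimension of the family of integral curves of degree $e_i$. Lemmas \ref{curves}(1) and \ref{part} give
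\[\delta_i+e_i\varepsilon_n(m_i)\leq cd_i^2+(2n-2)e_i+\tfrac32e_i(m_i-1)\leq cd_i^2+(2n-2)d_i.\]
By Theorem \ref{fibre}, the dimension is at most $g_d+cd^2+(2n-2)d$. The result follows from $g_d\leq d^2/2$.
\end{proof}

The last construction is modelled on the local algebras with Hilbert function $(1,4,3)$ of Iarrobino and Emsalem \cite{ie}. We use modules in place of algebras and let them vary along a line.

\begin{thm}\label{lower}
Let $n\geq4$, $q\geq1$, $d=(2n-1)q+1$ and $\chi=d-q$. The sheaves in $M_{\p^n}(d,\chi)$ supported on a fixed line form a subset of dimension at least $\frac{n-2}4(d^2+3q^2-2q-1)$. For $n\geq6$ and $q\geq3$ this exceeds $d^2+3n-5$.
\end{thm}
\begin{proof}
Put $N=n-1$ and $p=Nq+1$. Take vector spaces $V$ and $B$ of dimensions $p$ and $q$, and let
\[E=(V\otimes\mo)\oplus(B^{\oplus N}\otimes\mo)\oplus(B\otimes\mo(-1)).\]
This bundle on $\p^1$ has rank $d$ and Euler characteristic $\chi$. Choose maps $\alpha_{ij}=\alpha_{ji}:V\otimes\mo\to B\otimes\mo(1)$ for $1\leq i,j\leq N$. Define $x_i:E\to E(1)$ as follows. It maps the first summand to the second by $(\alpha_{i1},\dots,\alpha_{iN})$, maps the second to the third by the $i$-th projection, and kills the third. Then $x_ix_j=\alpha_{ij}$, so the $x_i$ commute. They are nilpotent, so they define a sheaf $F_\alpha$ supported on a line.

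At each point of $\p^1$, $\alpha$ is a representation of the Kronecker quiver with $\binom{N+1}2$ arrows and dimension vector $(p,q)$. This vector is primitive, and $p/q+q/p\leq N+2\leq\binom{N+1}2$. Hence it is a Schur root and a general representation is stable, by \cite{kac} and \cite{king}. Here stability means that every proper nonzero subrepresentation, of dimension vector $(p',q')$, has $p'q<pq'$. Take $\alpha$ general, so that it is stable at a general point of $\p^1$.

Let $E'\subset E$ be a proper nonzero saturated invariant subsheaf. Filter $E$ by the third summand and by the sum of the last two. Let $p',l',q'$ be the ranks of the graded pieces of $E'$ in the three summands. Then $\chi(E')\leq p'+l'$. Invariance gives $l'\leq Nq'$, and it shows that $(p',q')$ is the dimension vector of a subrepresentation at a general point. It follows that $q'>0$ and
\[\frac{p'+l'}{q'}<\frac{p+Nq}{q}.\]
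Therefore $\chi(E')/\rk E'<\chi/d$, and $F_\alpha$ is stable.

Our filtration of $E$ is its socle filtration for the $x_i$. So an isomorphism $F_\alpha\cong F_{\alpha'}$ induces an element of $GL(V)\times GL(B)$ taking $\alpha$ to $\alpha'$. The scalars act trivially, so the $F_\alpha$ form a family of dimension at least
\[N(N+1)pq-p^2-q^2+1=\frac{N-1}4\,(d^2+3q^2-2q-1).\]
For $n\geq6$ and $q\geq3$ this is at least $d^2+5(n-2)$, which is greater than $d^2+3n-5$.
\end{proof}

\end{document}
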